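\documentclass{amsart}
\usepackage{amssymb}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Equivariant $\Gamma$-spaces via isotropy separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ostermayr's theorem that $\Gamma$-$G$-spaces model connective genuine $G$-spectra for every finite group $G$, in both its levelwise and its stable form. The original proof quotes the equivariant delooping theorem of Segal and Shimakawa. We prove the required deloopings directly, by induction on the order of $G$, applying isotropy separation to the homotopy fiber of the adjoint structure map. The rest of the comparison comes down to two counts of cells and a normal form for simplices.
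\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By work of Segal~\cite{Segal1} and of Bousfield and Friedlander~\cite{BF}, connective spectra can be described by $\Gamma$-spaces. Ostermayr proved the analogous result for a finite group $G$ in two forms~\cite[Theorems 5.10 and 6.5]{Ostermayr}. Up to level equivalence, very special $\Gamma$-$G$-spaces are the same as connective $G\Omega$-spectra. Up to stable equivalence, arbitrary $\Gamma$-$G$-spaces are the same as connective $G$-symmetric spectra.

The hard part is to show that a very special $\Gamma$-$G$-space can be delooped by spheres with non-trivial action. This is due to Segal~\cite{Segal2} and Shimakawa~\cite{Shimakawa}, and it is quoted in~\cite{Ostermayr}. Their argument is geometric: it uses a Pontryagin--Thom construction along the unit sphere of a representation and an equivariant triangulation of that sphere. Detailed treatments and extensions can be found in \cite{MMO}, \cite[Appendix B]{Schwede} and \cite{Bantelmann}. Blumberg~\cite{Blumberg} and Dotto and Moi~\cite{DM} study related questions in terms of equivariant excision.

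A second line of work compares $G$-spectra with spectral Mackey functors~\cite{GM}. The $\infty$-categorical proofs of this comparison by Nardin~\cite[Appendix A]{Nardin} and by Clausen, Mathew, Naumann and Noel~\cite[Appendix A]{CMNN} use geometric fixed points, and Nardin deduces a recognition principle for connective $G$-spectra. These arguments are the closest relatives of ours, and the idea of using isotropy separation for such a comparison comes from them. To reach Ostermayr's theorem along this route, one has to set up the stable $\infty$-category of Mackey functors with its geometric fixed points, compare it with $G$-spectra, and then relate Mackey functors to strict $\Gamma$-$G$-spaces.

We observe that isotropy separation can be carried out on the spaces themselves, with no intermediate category. For $A$ very special and $M$ a finite $G$-set, let $C(X)$ be the homotopy fiber of
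\[
A(X)^G\longrightarrow \bigl(\Omega^M A(X\wedge S^M)\bigr)^G .
\]
The functor $C$ turns cofiber sequences into fiber sequences. By induction on the group, it vanishes on cells with proper isotropy. It also vanishes if $X$ is contractible for every proper subgroup, because then only the fixed sphere $(S^M)^G$ contributes. Hence it vanishes altogether. The full argument is the proof of Theorem~\ref{thm:deloop}.

We also shorten the other parts of the comparison. Connectivity is read off from a cell structure, so that no bar construction is needed. Flatness of products of sphere spectra follows from a normal form for their simplices. No model structure on $\Gamma$-$G$-spaces is used. Apart from formal category theory, we quote only equivariant obstruction theory, the standard realization theorems for bisimplicial sets, and Hausmann's foundations for $G$-symmetric spectra~\cite{Hausmann}. None of the quoted results concerns $\Gamma$-spaces.

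Sections~\ref{sec:spaces} and~\ref{sec:spectra} state this background. Section~\ref{sec:gamma} contains the delooping theorem. The levelwise comparison is Theorem~\ref{thm:unstable} in Section~\ref{sec:unstable}, and the stable comparison is Theorem~\ref{thm:stable} in Section~\ref{sec:stable}. Their final, formal steps follow the pattern of \cite{BF} and \cite{Ostermayr}. The flatness statement is proved in the appendix.

\section{Recollections on \texorpdfstring{$G$}{G}-spaces}
\label{sec:spaces}

Throughout, $G$ is a finite group. Spaces are based simplicial sets. Loop spaces, homotopy fibers and homotopy classes are formed after geometric realization. We omit the realization from the notation; it commutes with fixed points and finite products.

\subsection{Fixed points and spheres}
A $G$-map is a \emph{$G$-equivalence} if it is a weak equivalence on $H$-fixed points for all $H\leqslant G$. We write $W\simeq *$ if $W$ is weakly contractible. For a finite $G$-set $T$, let $T^+$ be $T$ with a disjoint basepoint. Then
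\begin{equation}
\label{eq:product}
\Map(T^+,W)^G\cong\prod_{t\in T/G}W^{G_t},
\end{equation}
where $t$ runs through orbit representatives and $G_t$ is the stabilizer of $t$.

For a finite $G$-set $M$, let $S^M$ be the smash product of copies of $S^1=\Delta^1/\partial\Delta^1$ indexed by $M$. Its fixed points are $(S^M)^H\cong S^{M/H}$. The functor $\Omega^M=\Map(S^M,-)$, with the conjugation action, preserves $G$-equivalences and commutes with homotopy fibers. The set $\mathbf n=\{1,\dots,n\}$ always has the trivial action.

\begin{Lemma}
\label{lem:cells}
Let $Y$ be a finite based $G$-CW complex.
\begin{itemize}
\item[(a)] Let $f\colon W\to W'$ be a $G$-map such that $f^H$ is $(\dim Y^H+1)$-connected for all $H\leqslant G$. Then $f_*\colon[Y,W]^G\to[Y,W']^G$ is bijective.
\item[(b)] If $W^H\simeq *$ for all proper subgroups $H$, then restriction
$\Map(Y,W)^G\to\Map(Y^G,W^G)$ is a weak equivalence.
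\end{itemize}
\end{Lemma}
\begin{proof}
Part (a) is \cite[Proposition 2.7]{Adams}. For (b), note that $Y$ is built from $Y^G$ by attaching cells $G/H\times D^i$ with $H\neq G$. So the restriction is a composite of base changes of the acyclic fibrations $(W^H)^{D^i}\to (W^H)^{\partial D^i}$.
\end{proof}

\subsection{Fiber sequences and diagonals}
Maps $F\to E\to B$ with constant composite form a \emph{fiber sequence} if the induced map from $F$ to the homotopy fiber of $E\to B$ is a weak equivalence. If moreover $B\simeq *$, then $F\to E$ is a weak equivalence. The homotopy fibers of a map of fiber sequences again form a fiber sequence.

\begin{Prop}[{\cite[B.2, B.3.1 and B.4]{BF}}]
\label{prop:diag}
\leavevmode
\begin{itemize}
\item[(a)] A map of simplicial spaces which is a weak equivalence in each degree induces a weak equivalence on diagonals.
\item[(b)] Let $F_\bullet\to E_\bullet\to B_\bullet$ be maps of simplicial spaces which form a fiber sequence in each degree. Assume that all components of all $E_q$ and $B_q$ are simple, and that the maps of simplicial sets
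\[
\pi_0E_\bullet\to\pi_0B_\bullet,\qquad
[S^t,E_\bullet]_{\mathrm{free}}\to\pi_0E_\bullet,\qquad
[S^t,B_\bullet]_{\mathrm{free}}\to\pi_0B_\bullet
\]
are Kan fibrations for all $t\geq1$. Then the diagonals form a fiber sequence.
\end{itemize}
\end{Prop}

\section{Recollections on \texorpdfstring{$G$}{G}-symmetric spectra}
\label{sec:spectra}

A $G$-symmetric spectrum $X$ is a symmetric spectrum with an action of $G$. For $H\leqslant G$ and finite $H$-sets $M$ and $N$, it has an $H$-space $X(M)$ and an $H$-equivariant structure map $X(M)\wedge S^N\to X(M\sqcup N)$. A map $f$ is a \emph{level equivalence} if all $f(M)$ are $H$-equivalences.

We call $X$ a \emph{$G\Omega$-spectrum} if all adjoint structure maps $X(M)\to\Omega^NX(M\sqcup N)$ are $H$-equivalences. Since we realize before looping, this condition is invariant under level equivalence. In the terminology of \cite{Ostermayr}, where a Kan condition is added, these are the spectra that are level equivalent to $G\Omega$-spectra.

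For $n\geq0$ one sets
\[
\pi_n^HX=\colim_M\,[S^{\mathbf n\sqcup M},X(M)]^H,\qquad
\pi_{-n}^HX=\colim_M\,[S^{M},X(\mathbf n\sqcup M)]^H,
\]
where $M$ runs through the finite $H$-subsets of a complete $G$-set universe. A map is a \emph{$\pi_*$-isomorphism} if it induces isomorphisms on all these groups. For a $G\Omega$-spectrum all maps in the colimit systems are bijections, so
\begin{equation}
\label{eq:omega}
\pi_n^HX\cong\pi_n\bigl(X(\emptyset)^H\bigr)\qquad\text{for }n\geq0 .
\end{equation}
A $G\Omega$-spectrum is \emph{connective} if $\pi_n^HX=0$ for all $n<0$ and all $H\leqslant G$.

Let $\Sp$ be the sphere spectrum and let $\overline{\Sp}\subset\Sp$ be obtained by replacing level $0$ by a point. A $G$-symmetric spectrum $X$ is \emph{flat} if $X\wedge\overline{\Sp}\to X$ is levelwise injective. This condition does not involve the $G$-action.

\begin{Thm}[{Hausmann \cite[Sections 2--4 and 7]{Hausmann}}]
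\label{thm:hausmann}
There are two cofibrantly generated model structures on $G$-symmetric spectra whose cofibrant objects are the flat spectra: the flat level model structure, whose weak equivalences are the level equivalences, and the flat stable model structure, whose weak equivalences are called stable equivalences. They have the following properties.
\begin{itemize}
\item[(a)] Both are $G$-simplicial. In particular, as a functor of flat $Y$ and fibrant $X$, the $G$-space $\Map(Y,X)$ takes weak equivalences in either variable to $G$-equivalences.
\item[(b)] The stably fibrant objects are the level fibrant $G\Omega$-spectra. Stable equivalences between $G\Omega$-spectra are level equivalences. The stable homotopy category is additive.
\item[(c)] Every $\pi_*$-isomorphism is a stable equivalence.
\item[(d)] If the realization of $X$ underlies an orthogonal spectrum with $G$-action, then $X$ is semistable, so that every stable equivalence from $X$ to a $G\Omega$-spectrum is a $\pi_*$-isomorphism.
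\end{itemize}
\end{Thm}

As usual, an object of the stable homotopy category is called \emph{connective} if its stably fibrant replacement is connective.

\section{\texorpdfstring{$\Gamma$-$G$}{Gamma-G}-spaces and their deloopings}
\label{sec:gamma}

\subsection{Generalities}
A \emph{$\Gamma$-$G$-space} is a functor $A$ from finite based sets to $G$-spaces with $A(*)=*$. We write $n^+$ for $\mathbf n^+$. If $T$ is a finite $G$-set, then $G$ acts on $A(T^+)$ diagonally, through $A$ and through $T$.

In this section, $X$ and $Y$ denote $G$-spaces with finitely many simplices in each degree. The $G$-space $A(X)$ is the diagonal of $q\mapsto A(X_q)$; equivalently, it is the coend $\int^{n^+}X^{\times n}\times A(n^+)$. Note that $A(X\wedge Y)$ is also the diagonal of $q\mapsto A(X\wedge Y_q)$. The functor $A(-)$ preserves injections, because injections of based sets have retractions.

The \emph{assembly map}
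\[
A(X)\wedge Y\to A(X\wedge Y),\qquad a\wedge y\mapsto A(-\wedge y)(a),
\]
is equivariant, associative, and natural for all based maps, equivariant or not. The case $Y=(\Delta^1)^+$ shows that $A(-)$ preserves $H$-equivariant simplicial homotopies for every $H\leqslant G$. The case $Y=S^M$ gives a $G$-map
\[
\eta^M_X\colon A(X)\to\Omega^MA(X\wedge S^M),
\]
and associativity says that
\begin{equation}
\label{eq:assoc}
\eta_X^{M\sqcup N}=\Omega^M\bigl(\eta^N_{X\wedge S^M}\bigr)\circ\eta^M_X .
\end{equation}
Finally, the projections of $T^+\wedge X$ onto its wedge summands induce a $G$-map
\[
P_{T,X}\colon A(T^+\wedge X)\to\Map(T^+,A(X)).
\]
We abbreviate $P_{T,S^0}$ to $P_T$.

\begin{Def}
A map $f$ of $\Gamma$-$G$-spaces is a \emph{level equivalence} if $f(T^+)$ is a $G$-equivalence for every finite $G$-set $T$. A $\Gamma$-$G$-space $A$ is \emph{special} if $P_T$ is a $G$-equivalence for every such $T$. In that case the fold map $2^+\to1^+$ makes $\pi_0(A(1^+)^H)$ a commutative monoid. If this monoid is a group for all $H\leqslant G$, then $A$ is \emph{very special}.
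\end{Def}

\begin{Lemma}
\label{lem:basic}
\leavevmode
\begin{itemize}
\item[(a)] Restriction to a subgroup $H$ preserves level equivalences and very special objects.
\item[(b)] If $f$ is a level equivalence, then $f(X)$ is a $G$-equivalence.
\item[(c)] If $A$ is special, then $P_{T,X}$ is a $G$-equivalence.
\end{itemize}
\end{Lemma}
\begin{proof}
A finite $H$-set $T$ is an $H$-subset of the $G$-set $Q=G\times_HT$. Collapsing its complement exhibits $f(T^+)$ and $P_T$ as $H$-retracts of $f(Q^+)$ and $P_Q$. This proves (a).

For (b) and (c), Proposition~\ref{prop:diag}(a) reduces us to the case $X=Q^+$ with $Q$ a finite $G$-set. Then (b) holds by definition, and (c) follows from $\Map(T^+,P_Q)\circ P_{T,Q^+}=P_{T\times Q}$.
\end{proof}

\subsection{Delooping by trivial spheres}
The next lemma is the argument of \cite[Section 4]{BF}, applied to fixed points.

\begin{Lemma}
\label{lem:linear}
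Let $A$ be very special.
\begin{itemize}
\item[(a)] For every inclusion of $G$-spaces $X\subset Y$ and every $H\leqslant G$, the maps $A(X)^H\to A(Y)^H\to A(Y/X)^H$ form a fiber sequence.
\item[(b)] The map $\eta^{\mathbf n}_X$ is a $G$-equivalence for all $X$ and all $n\geq0$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) We apply Proposition~\ref{prop:diag}(b) to
\[
F_q=A(X_q)^H,\qquad E_q=A(Y_q)^H,\qquad B_q=A(Y_q/X_q)^H .
\]
As a $G$-set, $Y_q$ is the wedge of $X_q$ and $Y_q/X_q$. Since $A$ is special, $F_q\to E_q\to B_q$ is weakly equivalent to $F_q\to F_q\times B_q\to B_q$. So it is a fiber sequence, and $\pi_0E_q\to\pi_0B_q$ is onto.

For a finite $G$-set $T$, the projections and the fold map
\[
A(T^+)^H\times A(T^+)^H\xleftarrow{\ \simeq\ }A(2^+\wedge T^+)^H\longrightarrow A(T^+)^H
\]
make $A(T^+)^H$ a commutative monoid in the homotopy category, naturally in the based $G$-set $T^+$. It is a group object, because $P_T$ identifies it with a product of the grouplike monoids $A(1^+)^{H_t}$. Hence $E_q$ and $B_q$ have simple components, and the three maps in Proposition~\ref{prop:diag}(b) are surjective homomorphisms of simplicial groups. Such homomorphisms are Kan fibrations.

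(b) By \eqref{eq:assoc} we may assume $n=1$. Base $\Delta^1$ at $0$. By (a),
\[
A(X)\to A(X\wedge\Delta^1)\to A(X\wedge S^1)
\]
is a fiber sequence on all fixed points. The middle term is $G$-contractible, as $A(-)$ preserves simplicial homotopies. The assembly map $A(X)\wedge\Delta^1\to A(X\wedge\Delta^1)$ is a nullhomotopy of the first map, and it covers the assembly map for $S^1$. So the resulting $G$-equivalence $A(X)\to\Omega A(X\wedge S^1)$ is $\eta^{\mathbf 1}_X$.
\end{proof}

\subsection{Delooping by permutation spheres}
We need a simplicial model of the space used in isotropy separation.

\begin{Lemma}
\label{lem:E}
There is a degreewise finite $G$-space $\tE$ with $\tE^G=S^0$ such that $A(X\wedge\tE)^H\simeq*$ for all $\Gamma$-$G$-spaces $A$, all $X$ and all proper subgroups $H$.
\end{Lemma}
\begin{proof}
Let $R$ be the disjoint union of the orbits $G/H$ with $H\neq G$. Define a preorder on $\{0,1\}\sqcup R$ by declaring $x\leq y$ if $x=y$ or $y\in R$. Let $\tE$ be its nerve, based at $0$. Then $\tE^G=\{0,1\}=S^0$.

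For $H\neq G$ choose $r\in R^H$, and let $f$ fix $0$ and send every other element to $r$. This map is monotone and $H$-equivariant, and $\id\leq f\geq\mathrm{const}_0$. So the identity of $\tE$ is connected to the constant map by two based simplicial $H$-homotopies. These are preserved by $A(X\wedge-)$.
\end{proof}

\begin{Thm}[Segal, Shimakawa]
\label{thm:deloop}
Let $A$ be a very special $\Gamma$-$G$-space and $M$ a finite $G$-set. Then $\eta^M_X\colon A(X)\to\Omega^MA(X\wedge S^M)$ is a $G$-equivalence for every degreewise finite $G$-space $X$.
\end{Thm}
\begin{proof}
We argue by induction on the order of $G$. By Lemma~\ref{lem:basic}(a), we may assume that $(\eta^M_X)^H$ is a weak equivalence for all $X$ and all proper subgroups $H$. Let $C(X)$ be the homotopy fiber of $(\eta_X^M)^G$. By Lemma~\ref{lem:linear}(a), both the source and the target of $(\eta^M)^G$ take $X\subset Y\to Y/X$ to a fiber sequence. Hence there is a fiber sequence
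\begin{equation}
\label{eq:C}
C(X)\to C(Y)\to C(Y/X).
\end{equation}

\smallskip
\emph{Step 1: If $X^G=*$, then $C(X)\simeq*$.}
Let $T$ be a finite $G$-set with $T^G=\emptyset$. By naturality of the assembly map, the $G$-equivalences $P_{T,Y}$ and $\Omega^MP_{T,Y\wedge S^M}$ carry $\eta^M_{T^+\wedge Y}$ to $\Map(T^+,\eta^M_Y)$. By \eqref{eq:product}, the $G$-fixed points of the latter map are the product of the maps $(\eta^M_Y)^{G_t}$. All $G_t$ are proper, so $C(T^+\wedge Y)\simeq*$ for every $Y$.

If $X^G=*$, then each quotient $\sk_qX/\sk_{q-1}X$, with $\sk_{-1}X=*$, has the form $T^+\wedge(\Delta^q/\partial\Delta^q)$ with $T^G=\emptyset$. So \eqref{eq:C} gives $C(\sk_qX)\simeq*$ for all $q$. The spaces $A(X)$ and $A(X\wedge S^M)$ are the increasing unions of the subcomplexes $A(\sk_qX)$ and $A(\sk_qX\wedge S^M)$. By compactness, every map from a sphere to $C(X)$ factors through some $C(\sk_qX)$. Thus $C(X)\simeq*$.

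\smallskip
\emph{Step 2: If $Y=X\wedge\tE$, then $C(Y)\simeq*$.}
Let $i\colon S^{\mathbf n}\to S^M$ be the inclusion of the $G$-fixed points, so that $n=|M/G|$. Naturality of the assembly map gives a commutative square
\[
\xymatrix@C=3.5em{
A(Y)^G\ar[r]^-{(\eta^M_Y)^G}\ar[d]_{(\eta^{\mathbf n}_Y)^G}
 & \bigl(\Omega^MA(Y\wedge S^M)\bigr)^G\ar[d]^{i^*}\\
\Omega^{\mathbf n}\bigl(A(Y\wedge S^{\mathbf n})^G\bigr)\ar[r]_-{i_*}
 & \Omega^{\mathbf n}\bigl(A(Y\wedge S^M)^G\bigr).
}
\]
The left map is a weak equivalence by Lemma~\ref{lem:linear}(b). The right map is one by Lemma~\ref{lem:cells}(b), because $A(Y\wedge S^M)^H\simeq*$ for $H\neq G$ by Lemma~\ref{lem:E}.

For the bottom map, fix a simplicial degree $q$ and write $(S^M)_q=Q^+$, so that $(S^{\mathbf n})_q=(Q^G)^+$. By Lemma~\ref{lem:basic}(c), the map $A(Y\wedge(Q^G)^+)^G\to A(Y\wedge Q^+)^G$ is weakly equivalent to the inclusion
\[
\prod_{t\in Q^G}A(Y)^G\longrightarrow\prod_{t\in Q/G}A(Y)^{G_t}.
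\]
The additional factors on the right are contractible by Lemma~\ref{lem:E}. By Proposition~\ref{prop:diag}(a), the bottom map is a weak equivalence, and hence so is the top map.

\smallskip
\emph{Step 3: Conclusion.}
For arbitrary $X$, consider the fiber sequence
\[
C(X)\to C(X\wedge\tE)\to C\bigl(X\wedge(\tE/S^0)\bigr).
\]
The last term is weakly contractible by Step 1 and the middle term by Step 2. So $C(X)\simeq*$, and therefore $\Omega(\eta^M_X)^G$ is a weak equivalence for every $X$.

It remains to remove the loop. By \eqref{eq:assoc} and $\mathbf 1\sqcup M\cong M\sqcup\mathbf 1$, the composites
\[
\Omega\bigl(\eta^M_{X\wedge S^1}\bigr)\circ\eta^{\mathbf 1}_X
\qquad\text{and}\qquad
\Omega^M\bigl(\eta^{\mathbf 1}_{X\wedge S^M}\bigr)\circ\eta^M_X
\]
agree up to a $G$-homeomorphism of their targets. Of the four maps that occur, the first is a weak equivalence on $G$-fixed points by what we just showed, and the next two are by Lemma~\ref{lem:linear}(b). Hence so is $\eta^M_X$.
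\end{proof}

\section{Unstable comparison}
\label{sec:unstable}

\subsection{The adjoint functors}
\label{subsec:adjoint}
A $\Gamma$-$G$-space $A$ determines a $G$-symmetric spectrum $A(\Sp)$ with $A(\Sp)(M)=A(S^M)$, whose structure maps are the assembly maps. By the coend formula for $A(-)$, the functor $(-)(\Sp)$ has a right adjoint $\Phi$, given by
\[
(\Phi X)(T^+)=\Map(\Sp^{\times T},X).
\]
A map $f$ of $\Gamma$-$G$-spaces is a \emph{stable equivalence} if $f(\Sp)$ is a $\pi_*$-isomorphism.

The functor $(-)(\Sp)$ preserves level equivalences by Lemma~\ref{lem:basic}(a) and (b). In particular, level equivalences of $\Gamma$-$G$-spaces are stable equivalences. It preserves stable equivalences by Theorem~\ref{thm:hausmann}(c). The spectra $\Sp^{\times T}$ are flat by Proposition~\ref{prop:flat}. So by Theorem~\ref{thm:hausmann}(a), $\Phi$ takes weak equivalences between fibrant objects of either model structure to level equivalences.

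It follows formally that the adjunction descends to the localizations (see \cite[Section 2.2]{Riehl}). We obtain derived adjunctions
\begin{align}
\mathsf{Ho}^{\mathrm{level}}(\Gamma\text{-}G\text{-spaces})&\rightleftarrows\mathsf{Ho}^{\mathrm{level}}(GSp^\Sigma),\label{eq:level}\\
\mathsf{Ho}^{\mathrm{stable}}(\Gamma\text{-}G\text{-spaces})&\rightleftarrows\mathsf{Ho}^{\mathrm{stable}}(GSp^\Sigma).\label{eq:stable}
\end{align}
In both cases the left adjoint is $(-)(\Sp)$, and the right adjoint is $\Phi$ applied to a fibrant replacement. The unit at $A$ is the adjoint $u\colon A\to\Phi X$ of a fibrant replacement $j\colon A(\Sp)\to X$. The counit at a fibrant $X$ is the ordinary counit $\varepsilon\colon(\Phi X)(\Sp)\to X$.

\begin{Rmk}
Homotopy categories and total derived functors depend only on the weak equivalences. So \eqref{eq:level} is the derived adjunction of \cite{Ostermayr} for both the strict and the projective model structure, and \eqref{eq:stable} is the derived adjunction for both of their stable versions.
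\end{Rmk}

\subsection{Two counts of cells}

\begin{Lemma}
\label{lem:connective}
For every $\Gamma$-$G$-space $A$, the groups $\pi^H_{-n}A(\Sp)$ vanish for all $n\geq1$ and $H\leqslant G$.
\end{Lemma}
\begin{proof}
Let $K\leqslant G$ and let $N$ be a finite $K$-set with orbits $N_1,\dots,N_k$. Then $A(S^N)^K$ is the diagonal of the multisimplicial set
\[
(p,q_1,\dots,q_k)\mapsto A\bigl((S^{N_1})_{q_1}\wedge\dots\wedge(S^{N_k})_{q_k}\bigr)^K_p .
\]
Its realization therefore has a CW structure with a cell of dimension $p+q_1+\dots+q_k$ for each non-degenerate multisimplex. Each $S^{N_i}$ has only one vertex, so the displayed set is a point as soon as some $q_i$ is zero. Thus all cells other than the basepoint have dimension at least $k$.

Now let $M$ be a finite $H$-set and $K\leqslant H$. Taking $N=\mathbf n\sqcup M$, we see that $A(S^{\mathbf n\sqcup M})^K$ is $|M/K|$-connected. Since $\dim(S^M)^K=|M/K|$, Lemma~\ref{lem:cells}(a), applied to the map to a point, gives $[S^M,A(S^{\mathbf n\sqcup M})]^H=*$.
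\end{proof}

The second count is the classical proof of a case of the Wirthm\"uller isomorphism; compare \cite{Adams} and \cite[Lemma 5.8]{Ostermayr}.

\begin{Lemma}
\label{lem:wirth}
For every finite $G$-set $T$, the inclusion $w\colon T^+\wedge\Sp\to\Sp^{\times T}$ is a $\pi_*$-isomorphism.
\end{Lemma}
\begin{proof}
Both spectra come from $\Gamma$-$G$-spaces, so their negative homotopy groups vanish. Fix $n\geq0$ and $H\leqslant G$, and let $M$ be a finite $H$-set with at least $n+2$ free orbits. Such $M$ are cofinal. For $K\leqslant H$, the map $w(M)^K$ is the inclusion
\[
\bigvee_{t\in T^K}S^{M/K}\longrightarrow\prod_{t\in T/K}S^{M/K_t}.
\]
Give each sphere the CW structure with two cells. A cell of the product outside the wedge involves the top cells of at least two factors, or the top cell of a factor with $K_t\neq K$. Its dimension is at least $2|M/K|$ in the first case and at least $|M/K_t|$ in the second. Both numbers are at least $|M/K|+n+2$, because $M$ has at least $n+2$ free $K$-orbits, and each of them breaks into several orbits under a proper subgroup of $K$.

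So $w(M)^K$ is $(|M/K|+n+1)$-connected. By Lemma~\ref{lem:cells}(a), $w(M)$ induces a bijection on $[S^{\mathbf n\sqcup M},-]^H$.
\end{proof}

\subsection{Very special \texorpdfstring{$\Gamma$-$G$}{Gamma-G}-spaces and connective \texorpdfstring{$G\Omega$}{G-Omega}-spectra}

\begin{Prop}
\label{prop:main}
\leavevmode
\begin{itemize}
\item[(a)] If $A$ is very special, then $A(\Sp)$ is a connective $G\Omega$-spectrum.
\item[(b)] If $X$ is stably fibrant, then $\Phi X$ is very special.
\item[(c)] If $X$ is stably fibrant and connective, then $\varepsilon\colon(\Phi X)(\Sp)\to X$ is a level equivalence.
\end{itemize}
\end{Prop}
\begin{proof}
(a) Apply Theorem~\ref{thm:deloop} to the restrictions of $A$ to all subgroups, and use Lemma~\ref{lem:connective}.

(b) For $\Phi X$, the map $P_T$ is $\Map(w,X)$. By Lemma~\ref{lem:wirth}, Theorem~\ref{thm:hausmann}(c) and Proposition~\ref{prop:flat}, $w$ is a stable equivalence between flat spectra. So $\Phi X$ is special by Theorem~\ref{thm:hausmann}(a).

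The set $\pi_0((\Phi X)(n^+)^H)$ is the set of morphisms $(G/H)^+\wedge\Sp^{\times n}\to X$ in the stable homotopy category. It is thus an abelian group, naturally in $n^+$. Hence the monoid multiplication $\mu$ on $\pi_0((\Phi X)(1^+)^H)$ is additive, and $\mu(x,y)=\mu(x,0)+\mu(0,y)=x+y$. So this monoid is a group.

(c) By (a) and (b), $\varepsilon$ is a map between connective $G\Omega$-spectra. At the empty set it is the isomorphism $\Map(\Sp,X)\cong X(\emptyset)$. So it is a $\pi_*$-isomorphism by \eqref{eq:omega}, and a level equivalence by Theorem~\ref{thm:hausmann}(c) and (b).
\end{proof}

\begin{Thm}[Ostermayr]
\label{thm:unstable}
The adjunction \eqref{eq:level} restricts to an adjoint equivalence between the full subcategory of very special $\Gamma$-$G$-spaces and the full subcategory of spectra that are level equivalent to connective $G\Omega$-spectra.
\end{Thm}
\begin{proof}
A level fibrant replacement of a connective $G\Omega$-spectrum is connective and stably fibrant. By Proposition~\ref{prop:main}, both functors therefore preserve the subcategories, and the counit is an isomorphism there.

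Let $A$ be very special and let $j\colon A(\Sp)\to X$ be a level fibrant replacement. At $1^+$, the unit $u\colon A\to\Phi X$ is the $G$-equivalence $j(\emptyset)$. Since $A$ and $\Phi X$ are both special, $u$ is a level equivalence.
\end{proof}

\section{Stable comparison}
\label{sec:stable}

As in \cite{Ostermayr}, we use orthogonal spectra to see that the groups $\pi_*^HA(\Sp)$ do not change under fibrant replacement.

\begin{Lemma}
\label{lem:semistable}
For every $\Gamma$-$G$-space $A$, a stably fibrant replacement $j\colon A(\Sp)\to X$ is a $\pi_*$-isomorphism.
\end{Lemma}
\begin{proof}
The coend $\int^{n^+}Z^{\times n}\times|A(n^+)|$ and its assembly maps are defined for all compactly generated based spaces $Z$, and they are continuously functorial in $Z$. Evaluating on the one-point compactifications of the spaces $\mathbb R^m$ gives an orthogonal spectrum with $G$-action. Realization preserves colimits and finite products, so the underlying symmetric spectrum is $|A(\Sp)|$. Now apply Theorem~\ref{thm:hausmann}(d).
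\end{proof}

\begin{Thm}[Ostermayr]
\label{thm:stable}
The adjunction \eqref{eq:stable} restricts to an adjoint equivalence between the stable homotopy category of all $\Gamma$-$G$-spaces and the full subcategory of connective $G$-symmetric spectra.
\end{Thm}
\begin{proof}
The counit is an isomorphism on connective spectra by Proposition~\ref{prop:main}(c).

Let $A$ be any $\Gamma$-$G$-space and let $j\colon A(\Sp)\to X$ be a stably fibrant replacement. By Lemmas~\ref{lem:connective} and~\ref{lem:semistable}, $X$ is connective, so the left adjoint takes values in the subcategory. The unit $u\colon A\to\Phi X$ satisfies $\varepsilon\circ u(\Sp)=j$. Here $j$ is a $\pi_*$-isomorphism and $\varepsilon$ is a level equivalence. Hence $u(\Sp)$ is a $\pi_*$-isomorphism, which means that $u$ is a stable equivalence.
\end{proof}

\section{Appendix: flatness of products of spheres}

\begin{Prop}
\label{prop:flat}
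For every finite $G$-set $T$, the spectra $T^+\wedge\Sp$ and $\Sp^{\times T}$ are flat.
\end{Prop}
\begin{proof}
We may ignore the $G$-action. Smash products of symmetric spectra are formed separately in each simplicial degree $q$, where a spectrum $X$ gives a module $M\mapsto X(M)_q$ over the monoid $M\mapsto(S^M)_q$ in symmetric sequences of based sets. Suppose that this module is free on a symmetric sequence $F$. This means that the structure maps induce bijections
\[
\bigvee_{N\subseteq M}F(N)\wedge(S^{M-N})_q\longrightarrow X(M)_q .
\]
Then, in degree $q$, the map $X\wedge\overline{\Sp}\to X$ is the inclusion of the summands with $N\neq M$. So it suffices to prove freeness in each degree. For $T^+\wedge\Sp$ this is clear.

Let $D$ be the set of $q$-simplices of $S^1$ other than the basepoint. A $q$-simplex of $(S^M)^{\times T}$ other than the basepoint is a pair $(U,f)$, where $U\subseteq T$ is the non-empty set of coordinates that differ from the basepoint and $f\colon M\to D^U$ is a function. The structure map acts by extending $f$ to a larger set, with new values in the diagonal $D\subseteq D^U$.

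Let $F(N)$ consist of the basepoint and the pairs $(U,f\colon N\to D^U)$ for which $f$ avoids the diagonal. Every pair $(U,f\colon M\to D^U)$ then has exactly one preimage in the wedge above, and it lies in the summand $N=f^{-1}(D^U-D)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
J.~F. Adams, \emph{Prerequisites (on equivariant stable homotopy) for Carlsson's lecture}, Algebraic Topology, Aarhus 1982, Lecture Notes in Math. 1051, Springer, 1984, 483--532.

\bibitem{Bantelmann}
T.~Bantelmann, \emph{Segal models for equivariant incomplete infinite loop spaces}, arXiv:2510.24298.

\bibitem{Blumberg}
A.~J. Blumberg, \emph{Continuous functors as a model for the equivariant stable homotopy category}, Algebr. Geom. Topol. 6 (2006), 2257--2295.

\bibitem{BF}
A.~K. Bousfield and E.~M. Friedlander, \emph{Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. 658, Springer, 1978, 80--130.

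\bibitem{CMNN}
D.~Clausen, A.~Mathew, N.~Naumann and J.~Noel, \emph{Descent and vanishing in chromatic algebraic $K$-theory via group actions}, arXiv:2011.08233.

\bibitem{DM}
E.~Dotto and K.~Moi, \emph{Homotopy theory of $G$-diagrams and equivariant excision}, Algebr. Geom. Topol. 16 (2016); arXiv:1403.6101.

\bibitem{GM}
B.~Guillou and J.~P. May, \emph{Models of $G$-spectra as presheaves of spectra}, arXiv:1110.3571.

\bibitem{Hausmann}
M.~Hausmann, \emph{$G$-symmetric spectra, semistability and the multiplicative norm}, J. Pure Appl. Algebra 221 (2017); arXiv:1411.2290.

\bibitem{MMO}
J.~P. May, M.~Merling and A.~M. Osorno, \emph{Equivariant infinite loop space theory, the space level story}, arXiv:1704.03413.

\bibitem{Nardin}
D.~Nardin, \emph{Parametrized higher category theory and higher algebra: Expos\'e IV -- Stability with respect to an orbital $\infty$-category}, arXiv:1608.07704.

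\bibitem{Ostermayr}
D.~Ostermayr, \emph{Equivariant $\Gamma$-spaces}, Homology Homotopy Appl. 18 (2016); arXiv:1404.7626. Numbers refer to the arXiv version.

\bibitem{Riehl}
E.~Riehl, \emph{Categorical homotopy theory}, Cambridge University Press, 2014.

\bibitem{Schwede}
S.~Schwede, \emph{Global homotopy theory}, Cambridge University Press, 2018; arXiv:1802.09382.

\bibitem{Segal1}
G.~Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem{Segal2}
G.~Segal, \emph{Some results in equivariant homotopy theory}, preprint, 1978.

\bibitem{Shimakawa}
K.~Shimakawa, \emph{Infinite loop $G$-spaces associated to monoidal $G$-graded categories}, Publ. Res. Inst. Math. Sci. 25 (1989), 239--262.

\end{thebibliography}

\end{document}
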